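\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\mr}{\mathrm{r}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ass}[prop]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{nota}[prop]{Notations}

\begin{document}

\title[Diffraction of nonlinear pulses]{A short proof of the diffraction theorem for nonlinear pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
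Wang and Williams showed that a pulse solution of a semilinear hyperbolic equation, carried by rays that graze a boundary to arbitrary order, is approximated in $H^1$ by an incoming pulse plus a reflected pulse. We give a short proof. The profiles come from a scalar ordinary differential equation along each broken ray, the grazing rays are discarded by Sard's theorem, and smooth approximate solutions are obtained by mollifying the nonlinearity instead of the profiles. The proof needs no regularity of the grazing set and no condition on the normal derivative of the reflected phase.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the theorem of Wang and Williams \cite[Theorem 2]{WW} on rough pulses whose rays touch a boundary to any finite or infinite order. We assume none of their lemmas, and we obtain the theorem under fewer hypotheses.

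\subsection{Main result for the half space}
Let $n\geq 2$ and $T>0$. Write $z=(t,x)=(t,x_1,x')\in\RR^{1+n}$ and $\dd u=(\partial_tu,\nabla u)$, and set
\[
\Omega_T\coloneqq\{z \mid |t|\leq T,\ x_1\geq 0\},\qquad \Gamma\coloneqq\Omega_T\cap\{x_1=0\}.
\]
For $0<\eps\leq 1$ the problem is
\begin{equation}\label{ibvp}
\begin{cases}
Pu^\eps=f(z,u^\eps,\dd u^\eps) & \text{in }\Omega_T,\\
u^\eps=0 & \text{on }\Gamma,\\
u^\eps=g^\eps,\ \ \partial_tu^\eps=h^\eps & \text{at }t=-T.
\end{cases}
\end{equation}
Here $P$ is strictly hyperbolic of second order, $\Gamma$ is timelike, and $f$ is Lipschitz in $(u,\dd u)$. The semilinear wave equation outside a convex obstacle takes this form locally, once the boundary is flattened. The data are those of a pulse $\sqrt\eps\,V_0(x,\phi_\mi/\eps)$, which has width $\eps$ and energy of order one. Some rays of the incoming phase $\phi_\mi$ miss $\Gamma$, some graze it, and the rest are reflected and generate a second phase $\phi_\mr$.

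\begin{theo}\label{short}
Suppose that the reflected rays stay in $\Omega_T$, and that those issued from nongrazing points neither cross nor focus. Then
\begin{equation}\label{sim}
u^\eps\sim_{H^1}\sqrt\eps\,U_\mi(z,\phi_\mi/\eps)+\sqrt\eps\,U_\mr(z,\phi_\mr/\eps)\quad\text{on }\Omega_T,
\end{equation}
where $\partial_\theta U_\mi$ and $\partial_\theta U_\mr$ are $L^2$ solutions of nonlinear transport equations.
\end{theo}

Theorem \ref{main} below is the precise form of this statement. It lists the hypotheses and spells out the meaning of $\sim_{H^1}$.

\subsection{Background}
Geometric optics for smooth nonlinear pulses was developed by Alterman--Rauch \cite{AR02,AR03} in free space and by Coulombel--Williams \cite{CW13} for transversal reflection. For wavetrains of low regularity, first-order grazing was treated by Cheverry \cite{Che96} and Dumas \cite{Dum02}, and grazing of any order by Wang--Williams \cite{WW25}. The pulse theorem \cite{WW} builds on the last paper, and its proof is the only earlier one that we know.

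We take from \cite{WW} the ansatz, the profile equations, the size estimates of \S\ref{size} (see \cite[Proposition 3.2]{WW}), and the observation that two transverse pulses have negligible interaction \cite[Lemma B.7]{WW}. The plan of comparing $u^\eps$ with a truncated and regularized approximate solution goes back to \cite{Che96}, where the profile equations are also integrated along characteristics. The low frequency cutoffs of Appendix \ref{mz} appear in \cite{AR03}.

Two further ingredients are classical. The first is conservation of flux in a tube of rays. It underlies the cancellation found in the $L^2$ estimates of \cite[\S5]{WW25}, and Jacobian weights play a similar role near caustics in the work of Joly--M\'etivier--Rauch \cite{JMR96}. The second is the fact that tangent rays form a null set. This is familiar from billiards and obstacle scattering \cite{PS92}; see also the treatment of near-grazing wave packets in \cite{KVZ16}.

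\subsection{Smoothing the equation versus smoothing the profiles}
The theorem presents two difficulties. The transport equation for the reflected profile has a coefficient that is unbounded near the grazing rays. In addition, the size of a pulse is governed by the trace of its profile on the front $\{\phi=0\}$, so $L^2$ bounds on profiles are not enough.

In \cite{WW} the initial profile is cut off near the grazing rays, $H^1$ estimates are proved for the resulting profiles, and the profiles are then mollified, first tangentially and then in $x_1$. That route requires commutator and trace lemmas and the hypothesis $\partial_{x_1}\phi_\mr\neq0$. It also creates errors in the initial and boundary conditions. We make three changes.

(i) We estimate profiles pointwise along each broken ray. After multiplication by the square root of the ray density, the profile solves a scalar ordinary differential equation with a uniform Lipschitz constant. This gives existence, uniqueness and stability at once.

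(ii) We apply Sard's theorem inside the front $\{\phi_\mi=0\}$. This shows that the grazing rays are negligible, whatever the shape of the grazing set.

(iii) We mollify the rescaled nonlinearity and then solve the profile equations exactly. With a smooth initial profile, the solutions are smooth uniformly in $\eps$ and satisfy their initial and boundary conditions exactly.

The third change accounts for most of the saving. No $H^1$ estimates for transport equations, no commutators, and no inhomogeneous boundary data occur in what follows.

\subsection{Organization of the paper}
The hypotheses and Theorem \ref{main} are stated in \S\ref{assumptions}. In \S\ref{size} we estimate the size of a pulse, and in \S\ref{rays} we study the rays and solve the profile equations. Theorem \ref{main} is proved in \S\ref{diff}, using ordinary bounded primitives in $\theta$. Appendix \ref{mz} compares these with the moment-zero primitives that occur in the statement.

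\begin{nota}
The following conventions hold throughout.
\begin{enumerate}
\item The symbol $\bullet$ stands for $\mi$ or $\mr$, and $\sum_\bullet$ is the sum over both.
\item A function on a subset of a Euclidean space is smooth if it is locally the restriction of a $C^\infty$ function. Since $\Omega_T$ is closed, elements of $C_c^\infty(\Omega_T)$ need not vanish on its boundary.
\item If $Z(y,\theta)$ has a representative that is continuous in $\theta$ for almost every $y$, as every $H^1$ function does, we use that representative. Then $Z(y,\phi(y)/\eps)$ is defined almost everywhere.
\item The profiles depend on $\eps$, because their equations do. As in \cite{WW}, this dependence is not displayed.
\end{enumerate}
\end{nota}

\section{Assumptions and main result}\label{assumptions}

\begin{ass}[The operator]\label{aP}
With $\partial_0=\partial_t$ and $p^{jk}=p^{kj}$,
\[
Pu=P_1u+cu,\qquad P_1u=\sum_{j,k=0}^n\partial_j(p^{jk}\partial_ku)+b\cdot\dd u .
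\]
The coefficients are real, smooth on $\RR^{1+n}$, and constant outside a compact set. The principal symbol is $p=\xi_1^2+q(z,\tau,\xi')$, where $q$ has signature $(n-1,1)$ and $p^{00}<0$. Thus $P$ is strictly hyperbolic in $t$.
\end{ass}

\begin{ass}[The nonlinearity]\label{af}
The function $f:\RR^{1+n}\times\RR^{2+n}\to\RR$ satisfies $f(z,0)=0$ and, for some $M>0$,
\[
|f(z,\lambda)-f(z,\lambda')|\leq M|\lambda-\lambda'|,\qquad
|f(z,\lambda)-f(z',\lambda)|\leq M|z-z'|\,|\lambda| .
\]
\end{ass}

A nonzero null covector $(\tau,\xi)$ has $\xi\neq0$ and $\partial_\tau p\neq0$. Null bicharacteristics can therefore be parametrized by $t\in\RR$. Their projections to $\RR^{1+n}$ are called \emph{rays}. By homogeneity, proportional null covectors at a point determine the same ray. If $p(z,\dd\phi)=0$ and $\dd\phi\neq0$, then the rays determined by $\dd\phi$ are the integral curves of
\[
T_\phi\coloneqq2\sum_{j,k}p^{jk}(\partial_k\phi)\,\partial_j ,
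\]
and $\phi$ is constant along them.

Fix a closed ball $\cU\subset\RR^n_+\coloneqq\{x_1>0\}$ and an open set $\cD\subset\RR^{1+n}$ containing $\{-T\}\times\cU$. Let $\phi_\mi\in C^\infty(\cD;\RR)$ satisfy
\begin{equation}\label{eik}
p(z,\dd\phi_\mi)=0,\qquad \partial_t\phi_\mi\neq0,
\end{equation}
and put $\phi_0(x)\coloneqq\phi_\mi(-T,x)$. For $y\in\cU$, the \emph{incoming ray} $t\mapsto Z_\mi(t,y)$ is the ray determined by $\dd\phi_\mi(-T,y)$. Define
\begin{align*}
J_\mi&\coloneqq\{Z_\mi(t,y)\mid y\in\cU,\ |t|\leq T,\ Z_\mi(s,y)\in\Omega_T\text{ for }-T\leq s\leq t\},\\
V&\coloneqq J_\mi\cap\Gamma .
\end{align*}
Both sets are compact.

\begin{ass}[The incoming phase]\label{aphi}
The phase $\phi_\mi$ satisfies \eqref{eik} on $\cD$, and $J_\mi\subset\cD$.
\end{ass}

Since $T_{\phi_\mi}x_1=2\partial_{x_1}\phi_\mi$, the incoming rays are tangent to $\Gamma$ on the \emph{grazing set} $G\coloneqq V\cap\{\partial_{x_1}\phi_\mi=0\}$. For $z_0=(t_0,0,x_0')\in\cD$, let $t\mapsto Z_\mr(t,z_0)$ be the ray through $z_0$ determined by $(\partial_t\phi_\mi,-\partial_{x_1}\phi_\mi,\nabla_{x'}\phi_\mi)(z_0)$. Its part with $t_0\leq t\leq T$ is the \emph{reflected ray} from $z_0$. Let $J_\mr$ and $\mathring J_\mr$ be the unions of the reflected rays from $V$ and from $V\setminus G$, respectively.

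\begin{ass}[Reflected flow map]\label{arfm}
We have $J_\mr\subset\Omega_T$. On the set $\{(t,z_0)\mid z_0\in V\setminus G,\ t_0\leq t\leq T\}$ the map $Z_\mr$ is injective and has invertible differential.
\end{ass}

The reflected phase is defined on $\mathring J_\mr$ by $\phi_\mr(Z_\mr(t,z_0))=\phi_\mi(z_0)$. By the method of characteristics \cite[\S3.2]{Eva10}, it is smooth there and $\dd\phi_\mr$ is the covector carried by the reflected bicharacteristic. In particular $p(z,\dd\phi_\mr)=0$.

\begin{ass}[The data]\label{adata}
There is a real $V_0\in H^2(\RR^n\times\RR)$ with compact support in $\mathring\cU\times\RR$ such that, with $a\coloneqq\partial_\theta V_0$ and as $\eps\to0$,
\begin{align*}
g^\eps&=\sqrt\eps\,V_0(x,\phi_0/\eps)+o(1)&&\text{in }H^1_0(\RR^n_+),\\
h^\eps&=\eps^{-1/2}a(x,\phi_0/\eps)\,\partial_t\phi_\mi(-T,x)+o(1)&&\text{in }L^2(\RR^n_+).
\end{align*}
\end{ass}

Set $F^\eps(z,\zeta)\coloneqq\sqrt\eps\,f(z,0,\zeta/\sqrt\eps)$ for $\zeta\in\RR^{1+n}$, and let $\mathring J_\mi$ be the interior of $J_\mi$. The \emph{profile equations} for $W_\mi(z,\theta)$ and $W_\mr(z,\theta)$ are
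\begin{equation}\label{pe}
\begin{cases}
T_{\phi_\bullet}W_\bullet+(P_1\phi_\bullet)W_\bullet=F^\eps(z,W_\bullet\,\dd\phi_\bullet)&\text{in }\mathring J_\bullet\times\RR,\\
W_\mi=a&\text{at }t=-T,\\
W_\mr=-W_\mi&\text{on }V\times\RR,\\
W_\bullet=0&\text{outside }J_\bullet\times\RR.
\end{cases}
\end{equation}
By a solution we mean a pair in $L^2(\Omega_T\times\RR)$ that is absolutely continuous and satisfies \eqref{pe} along almost every ray, for almost every $\theta$.\footnote{In coordinates that follow the rays, $T_{\phi_\bullet}$ is a nonvanishing multiple of $\partial_t$. So this is the same as a solution in the sense of distributions whose traces satisfy the initial and boundary conditions.}

Finally, for $0<\omega\leq1$ let $\chi_\omega\in C^\infty(\RR;[0,1])$ vanish for $|k|\leq\omega$ and equal $1$ for $|k|\geq2\omega$. For $Z\in C_c^\infty(\Omega_T\times\RR)$, define the \emph{moment-zero primitive} $Z^*_\omega$ through its Fourier transform in $\theta$:
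\begin{equation}\label{star}
\widehat{Z^*_\omega}(z,k)\coloneqq\frac{\chi_\omega(k)}{ik}\,\widehat Z(z,k).
\end{equation}
The right side is a Schwartz function of $k$ that vanishes near $k=0$. Hence $Z^*_\omega$ is smooth, compactly supported in $z$, rapidly decaying in $\theta$, and has integral zero in $\theta$.

\begin{theo}\label{main}
Let Assumptions \ref{aP}--\ref{adata} hold, and let $u^\eps\in H^1(\Omega_T)$ be the solution of \eqref{ibvp}.
\begin{enumerate}
\item[(i)] The equations \eqref{pe} have a unique solution $(W_\mi,W_\mr)$. It is bounded in $L^2(\Omega_T\times\RR)$ uniformly in $\eps$, is continuous in $\theta$ for almost every $z$, and has compact $\theta$-support.

\item[(ii)] Let $0<d<1$ and $\delta_\ell\searrow0$. There exist $W^\ell_\bullet\in C_c^\infty(\Omega_T\times\RR)$, supported in $J_\bullet\times\RR$, and $\eps_\ell>0$ such that for $0<\eps\leq\eps_\ell$
\begin{gather}
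\sum_\bullet\|W_\bullet-W_\bullet^\ell\|_{L^2(\Omega_T\times\RR)}<\delta_\ell,\label{c1}\\
\Big\|u^\eps-\sqrt\eps\sum_\bullet(W_\bullet^\ell)^*_{\eps^d}(z,\phi_\bullet/\eps)\Big\|_{H^1(\Omega_T)}<\delta_\ell.\label{c2}
\end{gather}
For each $\ell$, the support and every derivative of $W^\ell_\bullet$ are bounded uniformly in $\eps$.

\item[(iii)] As $\eps\to0$,
\[
\Big\|\dd u^\eps-\eps^{-1/2}\sum_\bullet W_\bullet(z,\phi_\bullet/\eps)\,\dd\phi_\bullet\Big\|_{L^2(\Omega_T)}\longrightarrow0 .
\]
\end{enumerate}
\end{theo}

\begin{rem}
(i) Parts (i) and (ii) contain \cite[Theorem 2]{WW}. With $U_\bullet\coloneqq\int_{-\infty}^\theta W_\bullet$, part (ii) for $0<d<1/2$ is the definition of \eqref{sim} given in \cite[Definition 2.16]{WW}. Our Assumptions \ref{aP}--\ref{arfm} follow from Assumptions 2.1, 2.2, 2.8 and 2.12 of that paper. The second inequality in Assumption \ref{af} holds there because $\nabla_zf$ is Lipschitz in $\lambda$ and vanishes at $\lambda=0$. The smallness of $T$ required there keeps the rays inside the domains of the phases, which is what Assumptions \ref{aphi} and \ref{arfm} ask. The data are the same; $g^\eps\in H^1_0$ is the compatibility condition for \eqref{ibvp}.

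(ii) We do not use Assumptions 2.9, 2.10 and 2.14 of \cite{WW}, which require that the tangencies be of diffractive type, that the grazing set be a $C^1$ submanifold, and that $\partial_{x_1}\phi_\mr\neq0$. For strictly convex obstacles and plane or spherical waves, \cite{WW26a} proves the reflected flow map assumption but gives examples in which the grazing set has a cusp. Theorem \ref{main} applies near the cusp in those examples.

(iii) Part (iii) is an addition. It says that the exact profiles, with no truncation or smoothing, already describe $\dd u^\eps$.
\end{rem}

\section{The size of pulses in \texorpdfstring{$L^2$}{L2}}\label{size}

Let $K\subset\RR^\nu$ be compact, and let $\phi$ be real and smooth near $K$, with nonvanishing gradient. For a function $Z(y,\theta)$ that vanishes when $y\notin K$, put
\[
[Z]_\eps\coloneqq\eps^{-1/2}\|Z(y,\phi(y)/\eps)\|_{L^2(\RR^\nu)} .
\]
In later sections the phase is $\phi_0$ for functions on the initial surface, and $\phi_\bullet$ for functions on $\Omega_T\times\RR$ that carry the subscript $\bullet$.

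\begin{lem}\label{lsize}
There is a constant $C$, depending only on $K$ and $\phi$, such that:
\begin{enumerate}
\item[(i)] if $|Z(y,\theta)|\leq H(\theta)$ for all $(y,\theta)$, then $[Z]_\eps\leq C\|H\|_{L^2(\RR)}$;
\item[(ii)] if $Z\in H^1(\RR^\nu\times\RR)$, then $[Z]_\eps\leq C\|Z\|_{H^1}$;
\item[(iii)] if $Z$ is continuous with compact support, then
\[
\limsup_{\eps\to0}\,[Z]_\eps\leq C\|Z\|_{L^2(\{\phi=0\}\times\RR)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
A finite partition of unity and a change of variables reduce us to $\phi=y_1$. The substitution $y_1=\eps\theta$ then gives
\[
[Z]_\eps^2=\iint|Z(\eps\theta,y',\theta)|^2\,\dd y'\,\dd\theta .
\]
Since $y'$ ranges over a bounded set, this gives (i), and (iii) follows by dominated convergence. For smooth $Z$, part (ii) follows from $\sup_{y_1}|Z|^2\leq\int(|Z|^2+|\partial_{y_1}Z|^2)\,\dd y_1$. It extends to $H^1$ by density and Fatou's lemma.
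\end{proof}

\section{Broken rays and profiles}\label{rays}

From now on, $C$ denotes constants that depend only on $P$, $M$, $T$, $\phi_\mi$ and $\cU$.

\subsection{Grazing rays}
For $z$ near $J_\mi$, follow the integral curve of $T_{\phi_\mi}$ through $z$ to the point $(-T,\pi(z))$ where it meets $t=-T$. The map $\pi$ is smooth near $J_\mi$, and $\phi_\mi=\phi_0\circ\pi$. The grazing rays start from the compact set $N\coloneqq\pi(G)$. Since $\nabla\phi_0\neq0$, the level sets $\cS_s\coloneqq\{\phi_0=s\}$ are smooth hypersurfaces in $\RR^n$.

\begin{lem}\label{lsard}
For every $s$, the set $N\cap\cS_s$ has measure zero in $\cS_s$. Consequently $N$ has measure zero in $\RR^n$.
\end{lem}

\begin{proof}
Since $\partial_t\phi_\mi\neq0$, the equations $x_1=0$, $\phi_\mi=s$ define a smooth $(n-1)$-dimensional submanifold $B_s$ of the domain of $\pi$. At a point of $G\cap B_s$, the nonzero vector $T_{\phi_\mi}$ is tangent to $B_s$ and is annihilated by $\dd\pi$. So $N\cap\cS_s$ consists of critical values of $\pi:B_s\to\cS_s$. By Sard's theorem \cite{Sar42}, the critical values of a smooth map between manifolds form a null set. The second claim follows from Fubini's theorem.
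\end{proof}

\subsection{Broken rays}
Let $Y\coloneqq\mathring\cU\setminus N$. This set is open and has full measure in $\cU$. For $y\in Y$, let $t_*(y)\in(-T,T]$ be the first time at which the incoming ray from $y$ meets $\Gamma$, and put $t_*(y)=+\infty$ if there is no such time. When $t_*(y)$ is finite, the ray crosses transversally into $x_1<0$ at that time. By the implicit function theorem, the nearby rays then have a first crossing time, possibly larger than $T$, that is smooth in $y$. It follows that
\begin{align*}
D_\mi&\coloneqq\{(t,y)\in[-T,T]\times Y\mid t\leq t_*(y)\},\\
D_\mr&\coloneqq\{(t,y)\in[-T,T]\times Y\mid t\geq t_*(y)\}
\end{align*}
are closed in $[-T,T]\times Y$. Define $\gamma_\bullet(t,y)=(t,X_\bullet(t,y))$ on $D_\bullet$ by
\[
\gamma_\mi(t,y)\coloneqq Z_\mi(t,y),\qquad
\gamma_\mr(t,y)\coloneqq Z_\mr\big(t,Z_\mi(t_*(y),y)\big).
\]
The \emph{broken ray} from $y$ consists of $\gamma_\mi(\cdot,y)$ followed, if $t_*(y)$ is finite, by $\gamma_\mr(\cdot,y)$. The phase is constant along it: $\phi_\bullet(\gamma_\bullet(t,y))=\phi_0(y)$.

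\begin{lem}\label{lrays}
Let $J_\bullet^*\coloneqq\gamma_\bullet(D_\bullet)$.
\begin{enumerate}
\item[(i)] The map $\gamma_\bullet:D_\bullet\to J^*_\bullet$ is a diffeomorphism. The set $J^*_\bullet$ is relatively open in $\Omega_T$ and has full measure in $J_\bullet$.
\item[(ii)] Before time $T$, a broken ray meets $\Gamma$ only at $t=t_*(y)$.
\item[(iii)] The covectors $\dd\phi_\mi$ and $\dd\phi_\mr$ are linearly independent on $J^*_\mi\cap J^*_\mr$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{(i)} Both maps are injective with invertible differential. Indeed, $\gamma_\mi$ has the smooth inverse $(t,\pi)$. For $\gamma_\mr$ we combine Assumption \ref{arfm} with the fact that $y\mapsto Z_\mi(t_*(y),y)\in V\setminus G$ has the smooth inverse $\pi|_\Gamma$. Near a point with $t=t_*(y)$, transversality makes the inequality that defines $D_\bullet$ equivalent to $x_1\circ\gamma_\bullet\geq0$. Near any other point of $D_\bullet$, that inequality holds automatically. As $\gamma_\bullet$ preserves $t$, the inverse function theorem shows that it is a diffeomorphism onto a relatively open subset of $\Omega_T$.

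The set $\Sigma\coloneqq Z_\mi([-T,T]\times(\cU\setminus Y))$ is null and contains $J_\mi\setminus J_\mi^*$. The set $J_\mr\setminus J_\mr^*$ is covered by the reflected rays from points $z_0\in V$ with $\pi(z_0)\notin Y$. If $z_0\in G$, the reflected ray continues the incoming one and lies in $\Sigma$. The other $z_0$ form a null subset of $\Gamma$, because $\pi|_\Gamma$ is a local diffeomorphism at points of $V\setminus G$. Their rays fill a null set, since $Z_\mr$ is smooth.

\textbf{(ii)} On the open set $\{t_*(y)<t<T\}$, the map $\gamma_\mr$ is an open map into $\RR^{1+n}$ with values in $\{x_1\geq0\}$. Its values therefore lie in $\{x_1>0\}$.

\textbf{(iii)} If the covectors were proportional at $z$, the incoming and reflected rays through $z$ would be parts of a single ray. Since $z\in J_\mi$, this ray lies in $\{x_1\geq0\}$ from time $-T$ until it reaches $z$. Since $z=\gamma_\mr(t,y)$ for some $y$, it lies in $\{x_1<0\}$ just before the time $t_*(y)\in(-T,t]$. This is a contradiction.
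\end{proof}

\subsection{Solution of the profile equations}
We use $(t,y)$ as coordinates on $J^*_\bullet$. Set
\[
\kappa_\bullet\coloneqq\partial_\tau p(z,\dd\phi_\bullet),\qquad
m_\bullet\coloneqq|\kappa_\bullet\det\partial_yX_\bullet|^{1/2}>0 .
\]
The points $(z,\dd\phi_\bullet)$ lie on bicharacteristics issued from a compact set of nonzero null covectors, and $|t|\leq T$. Hence
\begin{equation}\label{bounds}
|\dd\phi_\bullet|+|\kappa_\bullet|+|\kappa_\bullet|^{-1}\leq C,\qquad
\dd z=|\det\partial_yX_\bullet|\,\dd t\,\dd y\leq Cm_\bullet^2\,\dd t\,\dd y .
\end{equation}
Along a broken ray we often omit the subscript, which is $\mi$ on the first segment and $\mr$ on the second. Call a real function $F(z,\zeta)$ \emph{admissible} if it is continuous, vanishes at $\zeta=0$, and is $M$-Lipschitz in $\zeta$. Every $F^\eps$ is admissible.

\begin{prop}\label{pprof}
Let $F$ be admissible and let $a\in L^2(\cU\times\RR)$ be real. Then \eqref{pe}, with $F$ in place of $F^\eps$, has a unique solution $(W_\mi,W_\mr)$. Along the broken ray from $y\in Y$,
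\begin{equation}\label{point}
m|W|\leq C|a(y,\theta)| .
\end{equation}
If $\tilde W$ is the solution for another such pair $(\tilde F,\tilde a)$, then
\begin{equation}\label{stab}
m|W-\tilde W|\leq C|(a-\tilde a)(y,\theta)|+C\sup m\big|(F-\tilde F)(z,\tilde W\dd\phi)\big| ,
\end{equation}
where the supremum is taken over the same broken ray, with $\theta$ fixed.
\end{prop}

\begin{proof}
\textbf{1. The equation on a segment.} In the coordinates $(t,y)$ we have $T_\phi=\kappa\partial_t$, and the volume density is $\mathcal J=|\det\partial_yX|$. Thus $\dive T_\phi=\mathcal J^{-1}\partial_t(\kappa\mathcal J)$, which says that $T_\phi m=\frac12(\dive T_\phi)m$. On the other hand, the definitions of $P_1$ and $T_\phi$ give $P_1\phi=\frac12\dive T_\phi+b\cdot\dd\phi$. So for $w\coloneqq mW$ the transport equation reads
\begin{equation}\label{ode}
\kappa\,\partial_tw=mF\big(z,m^{-1}w\,\dd\phi\big)-(b\cdot\dd\phi)\,w .
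\end{equation}
By \eqref{bounds}, the right side is Lipschitz in $w$ with constant $C$, however small $m$ may be.

\textbf{2. Reflection.} Let $\Lambda=\operatorname{diag}(-1,1,\dots,1)$. At $t=t_*(y)$ the form of $p$ gives $\kappa_\mr=\kappa_\mi$ and $\partial_tX_\mr=\Lambda\partial_tX_\mi$. The reflection point $x_*(y)\coloneqq X_\bullet(t_*(y),y)$ is the same for both segments and satisfies $\Lambda x_*=x_*$. By the chain rule,
\[
\partial_yX_\bullet=\partial_yx_*-\partial_tX_\bullet\otimes\nabla t_*\quad\text{at }t=t_*(y).
\]
Hence $\partial_yX_\mr=\Lambda\partial_yX_\mi$ and $m_\mr=m_\mi$ there. The boundary condition therefore says that $w$ changes sign at the reflection.

\textbf{3. Conclusion.} For each $(y,\theta)$, solve \eqref{ode} from the initial value $w=|\kappa|^{1/2}a(y,\theta)$, changing the sign at $t_*(y)$. Put $W_\bullet=0$ outside $J^*_\bullet\times\RR$. On each segment the solution is unique and is a continuous function of $t$, $y$ and the number $a(y,\theta)$. The function $|w-\tilde w|$ has no jump at $t_*(y)$, and
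\[
|\partial_t(w-\tilde w)|\leq C|w-\tilde w|+Cm\big|(F-\tilde F)(z,\tilde W\dd\phi)\big| .
\]
Gronwall's inequality gives \eqref{stab}. Taking $\tilde a=0$, so that $\tilde W=0$, gives \eqref{point}. By \eqref{point} and \eqref{bounds}, $\|W_\bullet\|_{L^2}\leq C\|a\|_{L^2}$. Uniqueness in $L^2$ follows because $J_\bullet\setminus J^*_\bullet$ is null.
\end{proof}

\section{Proof of the diffraction theorem}\label{diff}

Set $E(u;t)\coloneqq\|u(t)\|_{L^2(\RR^n_+)}+\|\dd u(t)\|_{L^2(\RR^n_+)}$. We use the following classical fact \cite{Sak82}, \cite[\S24.1]{Hor85}. If $Pu\in L^2(\Omega_T)$ and Cauchy data in $H^1_0\times L^2$ at $t=-T$ are prescribed, there is a unique solution $u\in C([-T,T];H_0^1)\cap C^1([-T,T];L^2)$, and\footnote{The boundary data are zero, so this is the elementary estimate obtained from the multiplier $\sum_kp^{0k}\partial_k$, which is timelike and tangent to $\Gamma$.}
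\[
E(u;t)^2\leq CE(u;-T)^2+C\int_{-T}^t\|Pu(s)\|^2_{L^2(\RR^n_+)}\,\dd s .
\]
Since $f$ is Lipschitz, Picard iteration gives a unique solution $u^\eps$ of \eqref{ibvp} in the same class. For real $v\in C_c^\infty(\Omega_T)$ with $v|_\Gamma=0$, the estimate for $u^\eps-v$ and Gronwall's inequality give
\begin{equation}\label{energy}
\|u^\eps-v\|_{H^1(\Omega_T)}\leq CE(u^\eps-v;-T)+C\|Pv-f(z,v,\dd v)\|_{L^2(\Omega_T)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Proposition \ref{pprof} and step \textbf{3} of its proof, since $a$ is in $H^1$ and has compact support.

For the other parts we fix $\eta>0$, choose a function $\tilde a$ depending on $\eta$, and then fix $\rho\in(0,1]$. Constants written $C'$ may depend on $\tilde a$ but not on $\rho$. The notation $O(\cdot)$ denotes a uniform bound whose constant may depend on both. No constant depends on $\eps$.

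\smallskip
\textbf{1. Approximation of the initial profile.} By density and Lemma \ref{lsize}(ii), there is a real $a_1\in C_c^\infty(\mathring\cU\times\RR)$ with
\[
\|a-a_1\|_{L^2}+\sup_\eps\,[a-a_1]_\eps<\eta/2 .
\]
Take $\psi_j\in C_c^\infty(Y;[0,1])$ tending to $1$ pointwise on $Y$. By Lemma \ref{lsard} and dominated convergence, $(1-\psi_j)a_1\to0$ both in $L^2(\RR^n\times\RR)$ and in $L^2(\cS_0\times\RR)$. By Lemma \ref{lsize}(iii), for large $j$ the function $\tilde a\coloneqq\psi_ja_1$ satisfies
\begin{equation}\label{atilde}
\|a-\tilde a\|_{L^2}+\limsup_{\eps\to0}\,[a-\tilde a]_\eps<\eta .
\end{equation}
Fix a compact set $K\subset Y$ and $R>0$ with $\supp\tilde a\subset K\times[-R,R]$.

\smallskip
\textbf{2. Regularization of the nonlinearity.} The inequalities of Assumption \ref{af} are invariant under the rescaling that defines $F^\eps$. Thus
\[
|F^\eps(z,\zeta)-F^\eps(z',\zeta')|\leq M|\zeta-\zeta'|+M|z-z'|\,|\zeta|,\qquad |F^\eps(z,\zeta)|\leq M|\zeta| .
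\]
Let $\Psi_\rho\geq0$ be a mollifier in $(z,\zeta)$ supported in the ball of radius $\rho$, and put
\[
\tilde F^\eps(z,\zeta)\coloneqq(\Psi_\rho*F^\eps)(z,\zeta)-(\Psi_\rho*F^\eps)(z,0).
\]
Then $\tilde F^\eps$ is smooth and admissible, and for every multi-index $\alpha$
\begin{equation}\label{moll}
|\tilde F^\eps-F^\eps|\leq M\rho\,(2+|\zeta|),\qquad \partial_{z,\zeta}^\alpha\tilde F^\eps=O(1+|\zeta|).
\end{equation}

\smallskip
\textbf{3. Smooth profiles.} Let $\tilde W_\bullet$ be the solution given by Proposition \ref{pprof} for the pair $(\tilde F^\eps,\tilde a)$. The set $K_\bullet\coloneqq\gamma_\bullet(D_\bullet\cap\{y\in K\})$ is a compact subset of $J^*_\bullet$, so $m_\bullet+m_\bullet^{-1}\leq C'$ on it. By \eqref{point},
\[
\supp\tilde W_\bullet\subset K_\bullet\times[-R,R],\qquad|\tilde W_\bullet|\leq C' .
\]
On this range of $(z,\tilde W_\bullet)$, the right side of \eqref{ode} is smooth and each of its derivatives is $O(1)$, by \eqref{moll}. The starting times $-T$ and $t_*(y)$ are smooth as well. Differentiate \eqref{ode} in $(y,\theta)$ and apply Gronwall's inequality, first on the incoming segment and then on the reflected one. This shows that $\tilde W_\bullet$ is smooth on $J_\bullet^*\times\RR$ and that each of its derivatives is $O(1)$. As $J^*_\bullet$ is relatively open in $\Omega_T$, we have $\tilde W_\bullet\in C_c^\infty(\Omega_T\times\RR)$.

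Both $F^\eps$ and $\tilde F^\eps$ vanish at $\zeta=0$. So by \eqref{moll}, the function
\[
e_\bullet(z,\theta)\coloneqq(\tilde F^\eps-F^\eps)(z,\tilde W_\bullet\,\dd\phi_\bullet)
\]
satisfies
\begin{equation}\label{err}
|e_\bullet|\leq C'\rho\,\one_{K_\bullet\times[-R,R]} .
\end{equation}
Now \eqref{stab} gives, on $D_\bullet\times\RR$,
\begin{equation}\label{close}
m_\bullet|W_\bullet-\tilde W_\bullet|\leq C|(a-\tilde a)(y,\theta)|+C'\rho\,\one_{K\times[-R,R]}(y,\theta).
\end{equation}
Square and integrate, using \eqref{bounds} and \eqref{atilde}, to get
\begin{equation}\label{L2}
\sum_\bullet\|W_\bullet-\tilde W_\bullet\|_{L^2(\Omega_T\times\RR)}\leq C\eta+C'\rho .
\end{equation}

\smallskip
\textbf{4. The approximate solution.} The primitive $\tilde U_\bullet\coloneqq\int_{-\infty}^\theta\tilde W_\bullet$ is supported in $K_\bullet\times\RR$, and it is $O(1)$ together with each of its derivatives. Define
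\[
v\coloneqq\sqrt\eps\sum_\bullet\tilde U_\bullet(z,\phi_\bullet/\eps)\in C_c^\infty(\Omega_T),\qquad
A_\bullet\coloneqq\tilde W_\bullet(z,\phi_\bullet/\eps)\,\dd\phi_\bullet .
\]
Then
\begin{equation}\label{dv}
v=O(\sqrt\eps),\qquad\dd v=\eps^{-1/2}(A_\mi+A_\mr)+O(\sqrt\eps).
\end{equation}
These remainders, and those in step \textbf{5}, are supported in the compact set $K_\mi\cup K_\mr$.

At the reflection point of a broken ray we have $\phi_\mr=\phi_\mi$ and $\tilde U_\mr=-\tilde U_\mi$. By Lemma \ref{lrays}(ii), both profiles vanish at all other points of $\Gamma\cap\{t<T\}$. Hence $v=0$ on $\Gamma$.

Next consider $t=-T$, where $A_\mr=0$. By Lemma \ref{lsize}(ii), $[V_0]_\eps$ and $[\nabla_xV_0]_\eps$ are bounded. Assumption \ref{adata} and the chain rule\footnote{The chain rule for $V_0(x,\phi_0/\eps)$ extends from smooth $V_0$ to $V_0\in H^2$ by Lemma \ref{lsize}(ii).} therefore give, in $L^2(\RR^n_+)$,
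\[
u^\eps=o(1),\qquad\dd u^\eps=\eps^{-1/2}a(x,\phi_0/\eps)\,\dd\phi_\mi+o(1)\quad\text{at }t=-T .
\]
Comparing with \eqref{dv}, we obtain
\begin{equation}\label{init}
\limsup_{\eps\to0}E(u^\eps-v;-T)\leq C\limsup_{\eps\to0}\,[a-\tilde a]_\eps\leq C\eta .
\end{equation}

\smallskip
\textbf{5. The residual.} For smooth $U(z,\theta)$ and $\phi(z)$, the chain rule shows that $P\big(\sqrt\eps\,U(z,\phi/\eps)\big)$ is the value at $\theta=\phi/\eps$ of
\[
\eps^{-3/2}p(z,\dd\phi)\,\partial_\theta^2U+\eps^{-1/2}(T_\phi+P_1\phi)\,\partial_\theta U+\eps^{1/2}PU .
\]
The eikonal equations and the equations for $\tilde W_\bullet$ thus give
\[
Pv=\eps^{-1/2}\sum_\bullet\tilde F^\eps(z,A_\bullet)+O(\sqrt\eps).
\]
Since $f$ is Lipschitz, \eqref{dv} gives
\[
f(z,v,\dd v)=\eps^{-1/2}F^\eps(z,A_\mi+A_\mr)+O(\sqrt\eps).
\]
Subtracting, we find
\begin{gather*}
Pv-f(z,v,\dd v)=\eps^{-1/2}\sum_\bullet e_\bullet(z,\phi_\bullet/\eps)+\eps^{-1/2}I+O(\sqrt\eps),\\
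I\coloneqq F^\eps(z,A_\mi)+F^\eps(z,A_\mr)-F^\eps(z,A_\mi+A_\mr).
\end{gather*}
By \eqref{err} and Lemma \ref{lsize}(i), $[e_\bullet]_\eps\leq C'\rho$. The interaction term satisfies $|I|\leq C'$, and it vanishes wherever $A_\mi$ or $A_\mr$ does. So it is supported in
\[
\{z\in K_\mi\cap K_\mr\mid|\phi_\mi|\leq R\eps,\ |\phi_\mr|\leq R\eps\}.
\]
By Lemma \ref{lrays}(iii), $K_\mi\cap K_\mr$ is covered by finitely many charts in which $\phi_\mi$ and $\phi_\mr$ are two of the coordinates. The support of $I$ therefore has measure $O(\eps^2)$, and $\eps^{-1/2}\|I\|_{L^2}=O(\sqrt\eps)$. Thus
\[
\limsup_{\eps\to0}\|Pv-f(z,v,\dd v)\|_{L^2(\Omega_T)}\leq C'\rho .
\]
Together with \eqref{energy} and \eqref{init}, this yields
\begin{equation}\label{H1}
\limsup_{\eps\to0}\|u^\eps-v\|_{H^1(\Omega_T)}\leq C\eta+C'\rho .
\end{equation}

\smallskip
\textbf{6. Conclusion.} Let $C$ and $C'$ be constants for which \eqref{L2} and \eqref{H1} hold. Given $\ell$, choose $\eta$ with $C\eta<\delta_\ell/2$. This fixes $\tilde a$ and $C'$. Then choose $\rho$ with $C'\rho<\delta_\ell/2$, and set $W_\bullet^\ell\coloneqq\tilde W_\bullet$. Now \eqref{L2} gives \eqref{c1}. By Lemma \ref{lmz}, replacing $\tilde U_\bullet$ by $(\tilde W_\bullet)^*_{\eps^d}$ changes $v$ by $O(\eps^{d/2}+\eps^{(1-d)/2})$ in $H^1(\Omega_T)$. So \eqref{H1} gives \eqref{c2} for small $\eps$, which proves (ii).

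For (iii), recall that $\phi_\bullet=\phi_0(y)$ on the broken ray from $y$. Put $\theta=\phi_0(y)/\eps$ in \eqref{close}, square, and integrate in $(t,y)$. By \eqref{bounds} and Lemma \ref{lsize}(i),
\[
[W_\bullet-\tilde W_\bullet]_\eps\leq C[a-\tilde a]_\eps+C'\rho .
\]
In view of \eqref{atilde}, \eqref{dv} and \eqref{H1}, the upper limit of the norm in (iii) is at most $C\eta+C'\rho$. That norm depends on neither $\eta$ nor $\rho$. Let $\rho\to0$ and then $\eta\to0$.
\end{proof}

\appendix

\section{Moment-zero primitives}\label{mz}

The next lemma was used in step \textbf{6} to pass from ordinary primitives to the primitives \eqref{star}.

\begin{lem}\label{lmz}
Let $K\subset\Omega_T$ and $\phi$ be as in \S\ref{size}. Let $Z\in C^\infty(\Omega_T\times\RR)$ be supported in $K\times[-R,R]$ and satisfy $|Z|+|\nabla_zZ|\leq B$. Put $U\coloneqq\int_{-\infty}^\theta Z$. Then for $0<\omega\leq1$,
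\[
\sqrt\eps\,\big\|(U-Z^*_\omega)(z,\phi/\eps)\big\|_{H^1(\Omega_T)}\lesssim B\big(\sqrt\omega+\sqrt{\eps/\omega}\,\big),
\]
with an implicit constant that depends only on $K$, $\phi$ and $R$.
\end{lem}

\begin{proof}
Let $\alpha$ and $\beta$ be the convolution kernels in $\theta$ of the multipliers $\chi_\omega(k)/(ik)$ and $1-\chi_\omega(k)$. Then
\[
Z^*_\omega=\alpha*Z,\qquad\partial_\theta(U-Z_\omega^*)=\beta*Z ,
\]
and Plancherel's theorem gives $\|\alpha\|_{L^2}\lesssim\omega^{-1/2}$ and $\|\beta\|_{L^2}\lesssim\omega^{1/2}$. By the Cauchy--Schwarz inequality, $|U-Z^*_\omega|+|\nabla_z(U-Z^*_\omega)|\lesssim B\omega^{-1/2}$. These terms contribute $B\sqrt{\eps/\omega}$ to the estimate.

The remaining term is $\eps^{-1/2}(\beta*Z)(z,\phi/\eps)\,\dd\phi$. We have $|\beta*Z|\leq B\,|\beta|*\one_{[-R,R]}$. Lemma \ref{lsize}(i) and Young's inequality therefore give $[\beta*Z]_\eps\lesssim B\sqrt\omega$.
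\end{proof}

\end{document}
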